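\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GF}{GF}
\newcommand{\Sz}{{}^2\mathrm B_2}
\newcommand{\Ree}{{}^2\mathrm G_2}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

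\title[Powers of normal subsets and odd-order elements]{Normal subsets of finite groups with a power consisting of odd-order elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a normal subset of a finite group and suppose that every element of $K^n$ has odd order. If $n\ge3$, we prove that $\gen K$ is soluble. If $n=2$, we prove that, modulo its soluble radical, $\gen K$ is a direct product of groups $\PSL_2(q)$ and $\Ree(q)$ with abelian Sylow $2$-subgroups, and we determine the possible images of $K$.
\end{abstract}

\maketitle

\section{Introduction}

A subset $K$ of a finite group $G$ is \emph{normal} if it is a union of conjugacy classes. Its powers
$$K^n=\{x_1\cdots x_n\mid x_1,\dots,x_n\in K\}$$
are again normal, and a number of theorems say that they can remain small only when $\gen K$ is soluble. Guralnick and Navarro \cite{GN} prove this when $K$ and $K^2$ are both conjugacy classes, and higher powers are treated in \cite{BCFM}. Other results restrict the orders of the elements of $K^2$. For a class of involutions, the Baer--Suzuki Theorem covers the case where these orders are powers of $2$, and Glauberman's $Z^*$-Theorem \cite{Gl} covers the case where they are odd. Parker and Saunders \cite{PS1} show that $\gen K$ is soluble if $K$ consists of elements of prime order $p$ and $K^2$ consists of $p$-elements. For related results on $K^{-1}K$, see \cite{GM,TV}.

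The work closest to ours is a later theorem of Parker and Saunders \cite[Theorem A]{PS2}. They prove that $\gen K$ is soluble if the elements of $K$ have odd order and $K^2$ lies in the rational closure
$$\mathbf D_K=\{y\in G\mid \gen y=\gen x\text{ for some }x\in K\}.$$
Let us call a set \emph{odd} if all its elements have odd order. Their hypothesis makes $K^2$ odd. This alone does not give solubility: as they observe, a class of $5$-cycles in $\Alt(5)$ has odd square.

In this article we find all such obstructions. We remove the rational closure and the hypothesis on the elements of $K$, and we treat every power $K^n$. An element $x\ne1$ of a simple group $S$, and its class, are called \emph{exceptional} if one of the following holds:
\begin{enumerate}[(E1)]
\item $S\cong\SL_2(q)$ with $q\ge4$ even, and the order of $x$ divides $q+1$;
\item $S\cong\PSL_2(q)$ with $3<q\equiv\pm3\pmod 8$, and $x$ is unipotent;
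\item $S\cong\Ree(q)$ with $q\ge27$, and $x$ is central in a Sylow $3$-subgroup.
\end{enumerate}
We write $\Rad(G)$ for the soluble radical of $G$. Our main theorem is as follows.

\begin{introthm}\label{A}
Suppose that $K$ is a normal subset of a finite group, $G=\gen K$, and every element of $K^n$ has odd order.
\begin{enumerate}[(i)]
\item If $n\ge3$, then $G$ is soluble.
\item If $n=2$, then $G/\Rad(G)=S_1\times\dots\times S_k$ for some $k\ge0$, where each $S_i$ is a simple group with an exceptional class $C_i$, and the image of $K$ is contained in
$$(C_1\cup\{1\})\times\dots\times(C_k\cup\{1\}).$$
\end{enumerate}
Conversely, every set of the displayed form has odd square.
\end{introthm}

The substance of Theorem~\ref{A} is its almost simple case.

\begin{introthm}\label{B}
Suppose that $S$ is a non-abelian finite simple group, $1\ne x\in\Aut(S)$ and $n\ge2$. Then $(x^S)^n$ contains no element of even order if and only if $n=2$ and $x$ is an exceptional element of $S$.
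\end{introthm}

That the exceptional classes have odd square can also be read from known class products and character tables \cite{Ga,Ward}. The point of Theorem~\ref{B} is that there are no other examples.

We record three corollaries. The first contains \cite[Theorem A]{PS2}. The second removes the restriction on $K$ from the solubility theorem of \cite{PS1} when $p$ is odd.

\begin{Cor}\label{cor1}
Suppose that $K$ is a normal subset of odd-order elements of a finite group and $n\ge2$. If every element of $K^n$ is a power of an element of $K$, then $\gen K$ is soluble.
\end{Cor}

\begin{Cor}\label{cor2}
Suppose that $K$ is a normal subset of a finite group, $p$ is an odd prime and $n\ge2$. If $K^n$ consists of $p$-elements, then $\gen K$ is soluble.
\end{Cor}

\begin{Cor}\label{cor3}
A non-abelian finite simple group has a non-trivial conjugacy class with odd square if and only if it has abelian Sylow $2$-subgroups and is not isomorphic to $\mathrm J_1$.
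\end{Cor}

Our proof uses the classification of the finite simple groups. It does not use \cite[Theorem A]{PS2}, whose proof repeatedly replaces an element of $K$ by an element of $K^2$, a step which our hypothesis does not allow. We do quote one machine calculation from \cite{PS2}, concerning the sporadic groups.

Section~\ref{sec:prel} contains general lemmas. In Section~\ref{sec:chars} we study how an automorphism displaces the chambers of a building, and we give a version of Gow's Theorem for outer automorphisms. Section~\ref{sec:red} deals with the exceptional classes and introduces a minimal counterexample. Sections~\ref{sec:alt} and~\ref{sec:odd} eliminate the alternating groups, the sporadic groups and the Lie-type groups in odd characteristic. Characteristic $2$ occupies Sections~\ref{sec:small} and~\ref{sec:even}. The main idea there is to find an element of $K^n$ which fixes a chamber, and then to perturb one factor until the product acts with even order on a panel. The proofs are completed in Section~\ref{sec:proof}.

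\subsection{Examples}

We first note that ``soluble'' cannot be replaced by ``of odd order'' in Theorem~\ref{A}(i).

\begin{Ex}
Let $r$ be a prime not dividing $2n$, and let $G=V\gen x$ be a Frobenius group with kernel a $2$-group $V$ and with $x$ of order $r$. Then $K=xV$ is a class which generates $G$, and all elements of $K^n$ have order $r$.
\end{Ex}

Next, the analogue of Corollary~\ref{cor3} for two different classes is false. The pair below appears in \cite[Theorem 1.1]{GMT}.

\begin{Ex}
In $\mathrm G_2(3^a)$, a long root subgroup and a short root subgroup always generate a $3$-group. Hence the product of the classes of long and short root elements is odd.
\end{Ex}

\subsection{Notation}

Groups act on the right, and a group with trivial centre is identified with its group of inner automorphisms. We follow \cite{GLS3} for groups of Lie type and their automorphisms, and \cite{AB} for buildings. We regard $\Alt(5)$ and $\Alt(6)$ as groups of Lie type, and $\Sp_4(2)'$, $\mathrm G_2(2)'$, $\Ree(3)'$, $\PSL_3(2)$ as $\PSL_2(9)$, $\PSU_3(3)$, $\SL_2(8)$, $\PSL_2(7)$ respectively.

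Throughout, $n\ge2$. If $x$ normalizes a group $M$, we say that $x$ is \emph{$n$-odd on $M$} when $(x^M)^n$ is odd. This property passes to $x$-invariant subgroups of $M$ and to homomorphic images of $M\gen x$.

\section{Preliminary lemmas}\label{sec:prel}

The counting in our first proof follows \cite{GN}.

\begin{Lem}\label{twogroup}
Suppose that $x$ is $n$-odd on a $2$-group $Q$. Then $C_{[Q,x]}(x^n)=1$. In particular, if $x^n$ centralizes $Z(Q)$, then $x$ centralizes $Q$.
\end{Lem}

\begin{proof}
Set $J=x^Q$. The elements of $J^n$ have odd order and lie in $x^nQ$, so they are $Q$-conjugate to $x^n$ by the Schur--Zassenhaus Theorem. Hence
$$|J|\le|J^2|\le|J^n|\le|Q:C_Q(x^n)|\le|J|.$$
Thus $x^gJ=J^2=xJ$ for all $g\in Q$, which gives $[Q,x]J=J$. Therefore $[Q,x]x^n\subseteq J^n$ is odd, and no involution of $[Q,x]$ commutes with $x^n$. The last assertion follows because $[Q,x]$ is normal in $Q$.
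\end{proof}

\begin{Lem}\label{real}
Suppose that $x$ is $2$-odd on $M$ and $x^{-1}\in x^M$. Then $x$ centralizes every $2$-subgroup of $M$ which it normalizes, and $|C_M(x)|\ge|M|_2$.
\end{Lem}

\begin{proof}
For $y,z\in x^M$, the element $y^{-1}z$ has odd order. This gives the first claim. It also shows that each left coset of a Sylow $2$-subgroup of $M$ contains at most one element of $x^M\subseteq xM$, which gives the second.
\end{proof}

\begin{Lem}\label{triples}
Let $K$ be a set of permutations of at least four points. Suppose that, for all distinct points $\alpha,\beta,\gamma$, some element of $K$ fixes $\alpha$ and maps $\beta$ to $\gamma$. Then $yK$ is not odd for any permutation $y$ with $y^2\ne1$, and $K^n$ is not odd for any $n\ge3$.
\end{Lem}

\begin{proof}
Choose distinct points with $\alpha y=\beta$ and $\beta y=\gamma$. If $x\in K$ fixes $\beta$ and maps $\gamma$ to $\alpha$, then $yx$ swaps $\alpha$ and $\beta$. For the second claim, use $n-2$ elements of $K$ to move $(\alpha,\beta)$ to some $(\alpha,\gamma)$ with $\gamma\ne\beta$. Two more elements move this pair to $(\beta,\gamma)$ and then to $(\beta,\alpha)$.
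\end{proof}

\begin{Lem}\label{coset}
Let $L$ be a non-abelian simple group or $\Alt(4)$. Then every coset of $L$ in $\Aut(L)$ contains an element of even order.
\end{Lem}

\begin{proof}
There is an involution $t\in L$ with $t^L=t^{\Aut(L)}$; for simple groups this is \cite[Lemma 12.1]{FGS}. So each coset contains an element $y$ which centralizes $t$, and one of $y$ and $yt$ has even order.
\end{proof}

The next lemma extends the commutator calculation of \cite[Lemma 2.1]{PS2}.

\begin{Lem}\label{wreath}
Let $L$ be a non-abelian simple group or $\Alt(4)$, and let $k\ge2$. Suppose that $x\in\Aut(L^k)$ permutes the $k$ factors transitively and is $n$-odd on $L^k$. Let $a\in\Aut(L)$ be induced by $x^k$ on the first factor. Then $(n,k)=1$ and $a$ is $n$-odd on $L$. Furthermore, $a\notin L$ if $L$ is simple.
\end{Lem}

\begin{proof}
Write $x=(a,1,\dots,1)\tau$ in $\Aut(L)\wr\gen\tau$, with $\tau$ a $k$-cycle. The $L^k$-conjugates of $x$ are the elements $(b_0,\dots,b_{k-1})\tau$ with $b_1,\dots,b_{k-1}\in L$ and $b_0\cdots b_{k-1}\in a^L$. Take such conjugates $x_j=(b_{j,0},\dots,b_{j,k-1})\tau$ for $0\le j<n$, and let $l$ be the least common multiple of $n$ and $k$. Then $(x_0\cdots x_{n-1})^{l/n}$ lies in the base group and has first coordinate
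$$b=c_0c_1\cdots c_{l-1},\qquad\text{where } c_r=b_{r\bmod n,\ r\bmod k}.$$
Thus $b$ always has odd order.

If $(n,k)>1$, then $b_{0,0}$ occurs once in $b$ and $b_{0,1}$ does not occur. So $b$ ranges over a full coset of $L$, contrary to Lemma~\ref{coset}. Hence $(n,k)=1$, and each $b_{j,i}$ occurs exactly once. Taking $b_{j,i}=1$ for all $i\ne0$ shows that $(a^L)^n$ is odd.

Suppose that $L$ is simple and $a\in L$. For $u,v\in L$, choose $c_0=au^{-1}$, $c_1=v^{-1}$, $c_n=u$, $c_{n+1}=va$, $c_{n+j}=a$ for $2\le j<n$, and $c_r=1$ otherwise. Then $b=a[u,v]a^{n-1}$. Every element of $L$ is a commutator \cite{LOST}, so $b$ can be an involution, a contradiction.
\end{proof}

\begin{Lem}\label{rational}
Let $x\in G$ have odd order and set $K=x^G$. Suppose that the field $\mathbb Q(x)$ generated by the character values at $x$ has degree at most $2$, and is neither $\mathbb Q(\sqrt{-3})$ nor $\mathbb Q(\sqrt5)$. Then $K\subseteq K^2$, and so $K^2\subseteq K^n$.
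\end{Lem}

\begin{proof}
Let $o$ be the order of $x$ and $A=\{a\in(\mathbb Z/o\mathbb Z)^\times\mid x^a\in K\}$. It suffices to find $a\in A$ with $1-a\in A$. By hypothesis, $A$ is the kernel of the Jacobi symbol modulo a square-free divisor $f\ne3,5$ of $o$. If $f\in\{1,15\}$, take $a=1/2$. Otherwise a prime $l\ge7$ divides $f$. For each sign $\epsilon$, the number of $a$ modulo $l$ with $(\frac al)=(\frac{1-a}l)=\epsilon$ is $\frac14(l-2-2\epsilon-(\frac{-1}l))>0$. Choose such an $a$ for $\epsilon=(\frac2{f/l})$, with $a\equiv1/2$ modulo the other prime divisors of $o$.
\end{proof}

\section{Characters and buildings}\label{sec:chars}

Let $S$ be a non-abelian simple group, $x\in\Aut(S)$ and $X=S\gen x$. Let $\mathcal I$ consist of one extension to $X$ of each $x$-invariant irreducible character of $S$, with $1_X\in\mathcal I$. By the class multiplication formula and Gallagher's Theorem, an element $z\in x^nS$ lies in $(x^S)^n$ if and only if
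$$F(z)=\sum_{\chi\in\mathcal I}\frac{\chi(x)^n\chi(z^{-1})}{\chi(1)^{n-1}}$$
is non-zero. Orthogonality in $S\gen g$ gives $\sum_{\chi\in\mathcal I}|\chi(g)|^2\le|C_S(g)|$ for all $g\in X$.

\begin{Lem}\label{bound}
Let $z\in x^nS$, $b=|C_S(x)|-1$ and $e=|C_S(z)|$. Let $f$ be the least degree of a non-trivial irreducible character of $S$. Then $z\in(x^S)^n$ if $n=2$ and $b^2e<f^2$, or if $n\ge3$ and $b^3\min\{e,f^2\}<f^4$.
\end{Lem}

\begin{proof}
We have $\sum_{\chi\ne1}|\chi(x)|^2\le b$. For $\chi\ne1$, we also have $|\chi(x)|/\chi(1)\le\min\{1,\sqrt b/f\}$ and $|\chi(z)|/\chi(1)\le\min\{1,\sqrt e/f\}$. Hence $|F(z)-1|<1$ in both cases.
\end{proof}

Now let $S$ be of Lie type in characteristic $p$. Then $\Aut(S)$ acts faithfully on the building of $S$. We write $W=\gen{s_i\mid i\in I}$ for the Weyl group, $\ell$ for its length function and $\delta$ for the $W$-valued distance between chambers. The \emph{support} of $w\in W$ is the set of $i$ for which $s_i$ occurs in a reduced word for $w$. A chamber stabilizer in $S$ is written $B=UH$, where $U=O_p(B)$ and $H$ fixes an opposite chamber. In rank one we call chambers \emph{points}.

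For a residue $R$ with stabilizer $P$ in $S$, let $L_R$ be the group induced on $R$ by $O^{p'}(P)$. It is a direct product of Lie-type groups with trivial centre, one for each connected component of the type of $R$. The chambers of $R$ correspond to the Sylow $p$-subgroups of $L_R$.

An automorphism of a building is \emph{elliptic} if it stabilizes no proper residue. The Steinberg module, over any field, consists of the linear combinations of chambers whose coefficients sum to zero on each panel. We write $\St$ for its character over $\mathbb Q$. By the Solomon--Tits Theorem, this module is the only non-zero reduced homology group of the building, up to a sign character. So, by the Hopf trace formula, an elliptic automorphism has trace $\pm1$ on it. Also, its elements are freely determined by their coefficients on the chambers opposite a given chamber. Hence $\St(z)=|C_U(z)|$ if $z$ normalizes $B$ and fixes an opposite chamber.

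Counting displaced chambers by traces of Hecke operators is a standard device; see \cite{Lu}. We use it modulo $p$.

\begin{Lem}\label{displace}
Let $R$ be a residue of type $J$, and let $x$ be an elliptic automorphism of $R$. If $w\in W$ has support $J$, then $\delta(cx,c)=w$ for some chamber $c\in R$.
\end{Lem}

\begin{proof}
On the $\GF(p)$-space with basis the chambers of $R$, define
$$cE_v=(-1)^{\ell(v)}\sum_{\delta(c,d)=v}d\qquad(v\in W_J).$$
Every panel has size $1$ modulo $p$. So, for a simple reflection $s$, we have $E_vE_s=E_{vs}$ if $\ell(vs)>\ell(v)$, and $E_vE_s=E_v$ otherwise. Let $w_J$ be the longest element of $W_J$. Then $E_{w_J}$ is a projection onto the common fixed space of the $E_s$, which is the Steinberg module of $R$. Furthermore, any product of at least $\ell(w_J)$ operators $E_v$, each with $v$ of support $J$, equals $E_{w_J}$. Thus $(xE_w)^N=x^NE_{w_J}=(xE_{w_J})^N$ for a large power $N$ of $p$. Raising to the power $N$ does not change traces, and so $\tr(xE_w)=\tr(xE_{w_J})=\pm1$. Up to sign, $\tr(xE_w)$ counts the required chambers modulo $p$.
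\end{proof}

The proof of the next result adapts Gow's argument \cite{Gow}.

\begin{Lem}\label{gow}
Suppose that $S\not\cong{}^2\mathrm F_4(2)'$ and $x$ is elliptic. Then $p$ does not divide $|C_S(x)|$. If $1\ne z\in x^nS$ is elliptic or fixes two opposite chambers, then $z\in(x^S)^n$.
\end{Lem}

\begin{proof}
We may take $\St\in\mathcal I$. For $\chi\in\mathcal I$ and $g\in X$, the number $\omega_\chi(g)=|g^S|\chi(g)/\chi(1)$ is a central character value of $S\gen g$, and so an algebraic integer. Let $g\in\{x,z^{-1}\}$. Then $|\St(g)|$ is a power of $p$ dividing $|C_S(g)|$, and $\St(1)=|S|_p$. It follows that $|\St(g)|=|C_S(g)|_p$ and that $\omega_{\St}(g)$ is an integer prime to $p$. This gives the first claim. Since $\St$ is faithful on $S$, the element $z$ does not act as a scalar, and so $p$ divides $|z^S|$.

All irreducible characters of $S$ other than the Steinberg character lie in the principal $p$-block \cite{Hu}. So, for $\chi\ne\St$, the block of $S\gen z$ containing the restriction of $\chi$ covers the principal block of $S$. It therefore contains a linear character $\lambda$ of $S\gen z/S$ \cite[Theorem 9.4]{Na}. Modulo a prime ideal over $p$, we obtain $\omega_\chi(z^{-1})\equiv|z^S|\lambda(z^{-1})\equiv0$. Hence
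\begin{align*}
|x^S|^{n-2}|z^S|F(z)&=\sum_{\chi\in\mathcal I}\chi(x)^2\omega_\chi(x)^{n-2}\omega_\chi(z^{-1})\\
&\equiv\omega_{\St}(x)^{n-2}\omega_{\St}(z^{-1})\not\equiv0.\qedhere
\end{align*}
\end{proof}

\section{Initial results for the proof of Theorem~\ref{B}}\label{sec:red}

\begin{Lem}\label{exceptional}
Let $C$ be an exceptional class of $S$. Then
\begin{enumerate}[(i)]
\item $C^2$ is odd;
\item some element of $C^2$ has order divisible by a prime which divides the order of no exceptional element of $S$; and
\item $CC'$ is not odd for any exceptional class $C'\ne C$.
\end{enumerate}
\end{Lem}

\begin{proof}
We treat $\PSL_2(5)$ as $\SL_2(4)$. The two descriptions give the same exceptional elements.

(i) In case (E1), suppose that $x,x'\in C$ and $u=xx'$ has even order. We may take $u=\mat1101$. As $x$ is not triangular, $\tr x'=\tr(x^{-1}u)\ne\tr x$, which is absurd. In the other cases, let $x\in C\cap Z(U)$ and $g\in S$. If $g\in B$, then $xx^g\in U$. Otherwise $g=ut$, where $u\in U$ and $t$ swaps two points. Every such $t$ is an involution. Hence $xx^g=(xt)^2$, which has odd order because $S$ has elementary abelian Sylow $2$-subgroups.

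(ii) Let $B=S_c$ and $H=S_{c,d}$, and choose $x,x'\in C$ with $cx=d$ and $dx'=c$. For $h\in H$ we have $x^hx'\equiv h^{-2}xx'$ modulo $U$. Since $H$ is cyclic of order greater than $2$, one of these products lies in $B\setminus U$. Its order is divisible by a prime divisor of $q-1$.

(iii) In case (E1), the classes have distinct traces $\tau$ and $\tau'$, and $\mat\tau110\mat011{\tau'}$ is an involution. In case (E2), there are two classes and $2$ is a non-square. The classes are represented by $\mat1101$ and $\mat10{-2}1$, whose product has trace $0$. In case (E3) there is only one class.
\end{proof}

Our main task is the following part of Theorem~\ref{B}.

\begin{Prop}\label{main}
Suppose that $n=2$ or $n$ is odd, $S$ is a non-abelian simple group, and $1\ne x\in\Aut(S)$ is $n$-odd on $S$. Then $n=2$ and $x$ is an exceptional element of $S$.
\end{Prop}

Until the end of Section~\ref{sec:even}, let $(S,x,n)$ be a counterexample with $|S|$ minimal and then $n$ minimal. Put $X=S\gen x$ and $K=x^S$. As $x^n$ has odd order, we can write
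$$x=tm,\qquad t,m\in\gen x,\quad t^2=1,\quad m\text{ of odd order},$$
and $n=2$ if $t\ne1$. By the $Z^*$-Theorem \cite{Gl}, every involution of $X$ commutes with a conjugate other than itself. So $m\ne1$, and $x^2$ is a non-trivial element of odd order.

\begin{Lem}\label{induct}
Suppose that $N$ is a proper $x$-invariant section of $S$ which is a direct product of non-abelian simple groups. Then $x$ normalizes each factor $L$ of $N$. Moreover, either $x$ centralizes $L$, or $n=2$ and $x$ acts on $L$ as an exceptional element of $L$.
\end{Lem}

\begin{proof}
Combine Lemma~\ref{wreath} with the minimality of $|S|$.
\end{proof}

\section{Alternating and sporadic simple groups}\label{sec:alt}

\begin{Lem}\label{alt}
We have $S\not\cong\Alt(k)$ for $k\ge7$.
\end{Lem}

\begin{proof}
If $x$ is a $3$-cycle, then $K^2\subseteq K^n$ by Lemma~\ref{rational}, and $K^2$ contains an involution. Otherwise $x$ maps some pair of points to a disjoint pair. As $S$ is $4$-transitive, any ordered pair can then be mapped to any disjoint ordered pair by an element of $K$. Starting from $(1,2)$ and alternating between $(3,4)$ and $(5,6)$, we can reach $(2,1)$ at the $n$th step. So $K^n$ is not odd.
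\end{proof}

\begin{Lem}\label{spor}
The group $S$ is not sporadic.
\end{Lem}

\begin{proof}
We use the character tables in \cite{ATLAS} and the involution centralizers in \cite[Tables 5.3]{GLS3}.

Suppose first that $t=1$, so that $x\in S$. By the calculation in \cite[Lemma 4.12(i)]{PS2}, the square of every non-trivial class of odd-order elements of $S$ contains an element of even order. Hence $n\ge3$. By Lemma~\ref{rational}, $\mathbb Q(x)$ is $\mathbb Q(\sqrt{-3})$ or $\mathbb Q(\sqrt5)$, or has degree at least $3$. Such classes occur only for the following groups and element orders.
$$\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\mathrm J_1&5,15,19&\mathrm{McL}&9&\mathrm{Ly}&31,67\\
\mathrm J_2&5,15&\mathrm{Suz}&9,15&\mathrm{Th}&27\\
\mathrm J_3&5,9,15&\mathrm{O'N}&15,19&\mathrm{Fi}_{24}'&27,45\\
\mathrm J_4&31,37,43&\mathrm{HN}&5,15,25,35
\end{array}$$
If $x$ has order $5$ in $\mathrm J_2$ or $\mathrm{HN}$, then $x$ lies in an involution centralizer whose soluble radical is a $2$-group. This contradicts Lemma~\ref{induct}. For the remaining classes we apply Lemma~\ref{bound}, with $z$ an element of even order whose centralizer is as small as possible. We have $(b,e,f)=(14,8,14)$ for $\mathrm J_2$ and $(b,e,f)=(26,8,22)$ for $\mathrm{McL}$, while $b<f$ and $e\le f$ in all other cases. So $b^3e<f^4$ and $z\in K^n$, a contradiction.

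Thus $t\ne1$ and $n=2$. Set $C=C_S(t)$, so that $m\in C$. By Lemma~\ref{induct}, the image of $m$ in $C/\Rad(C)$ lies in the socle, and each of its non-trivial coordinates is exceptional. From the list of centralizers, one of the following holds:
\begin{enumerate}[(a)]
\item $C$ has a composition factor $\Alt(5)$, $\Rad(C)$ is a $2$-group, and $S$ is $\mathrm M_{12}$, $\mathrm M_{24}$, $\mathrm J_1$, $\mathrm J_2$, $\mathrm J_3$, $\mathrm{HS}$, $\mathrm{Ru}$ or $\mathrm{HN}$;
\item $m\in\Rad(C)$, and $S$ is $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm{He}$, $\mathrm J_4$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ or $\mathrm{Fi}_{24}'$.
\end{enumerate}
In each case $m$ has order $3$ or $5$. For these groups, the elements of order $6$ or $10$ in $X$ are real. So $m$ centralizes $O_2(C)$ by Lemma~\ref{real}, and $F^*(C)\ne O_2(C)$. This leaves $x$ of order $10$ with $S$ one of $\mathrm M_{12}$, $\mathrm J_1$, $\mathrm J_2$, and $x$ of order $6$ with $S\cong\mathrm{He}$ and $C\cong3{\cdot}\Sym(7)$.

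For $\mathrm M_{12}$ and $\mathrm J_2$ we have $|C_S(x)|\le20<|S|_2$, contrary to Lemma~\ref{real}. For $\mathrm J_1$, Lemma~\ref{bound} with $z=x$ and $(b,e,f)=(9,10,56)$ gives $x\in K^2$, which is impossible. For $\mathrm{He}$, choose an involution $s\in C_S(x)$. Then $m\in C_S(s)$, and $C_S(s)/O_2(C_S(s))$ is almost simple with socle $\PSL_3(4)$ or $\PSL_3(2)$. This contradicts Lemma~\ref{induct}.
\end{proof}

\section{Lie-type groups in odd characteristic}\label{sec:odd}

In this section $S$ is of Lie type in odd characteristic $p$. If $R$ is a proper residue, then each factor $L$ of $L_R$ is simple or is $\PSL_2(3)\cong\Alt(4)$. Every involution of $\Sym(4)$ commutes with a distinct $\Alt(4)$-conjugate. Together with the minimality of $|S|$, this gives the following fact.

\begin{enumerate}
\item[$(*)$] If $1\ne a\in\Aut(L)$ is $n$-odd on $L$, then $L\cong\PSL_2(q')$ with $q'\equiv\pm3\pmod8$, and $a$ is an element of order $p$ in $L$. Also $n=2$ unless $q'=3$.
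\end{enumerate}

\begin{Lem}\label{fixchamber}
The element $x$ fixes a chamber.
\end{Lem}

\begin{proof}
Suppose first that $x$ is elliptic. The coset $x^nS$ has odd order in $X/S$, so it contains an element $z_0$ of odd order which normalizes $B$ and $H$ and fixes an opposite chamber. Unless $S\cong\PSL_2(q)$ with $q\equiv3\pmod4$, the element $z_0$ centralizes an involution $j\in H$. Indeed, in rank one $H$ is cyclic of even order, and in higher rank we take the central involution of the subgroup $\SL_2(q)$ belonging to the highest root. Set $z=z_0j$. In the excluded case, let $z\in x^nS$ swap two points. Then $z$ is elliptic, because point stabilizers in $S\gen z$ have odd order. In both cases $z$ has even order and lies in $K^n$ by Lemma~\ref{gow}, a contradiction.

So a minimal $x$-invariant residue $R$ is proper. Suppose that $R$ is not a chamber, and let $L$ be a factor of $L_R$ with $k$ conjugates under $\gen x$. By the minimality of $R$, $x^k$ induces an elliptic automorphism of $L$. This automorphism is $n$-odd on $L$, by Lemma~\ref{wreath} if $k>1$. This contradicts $(*)$.
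\end{proof}

\begin{Lem}\label{L2odd}
We have $S\not\cong\PSL_2(q)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{fixchamber}, we may suppose that $x$ acts on the projective line as $\zeta\mapsto\lambda\zeta^\phi+\mu$. Here $\phi$ is a field automorphism, of order $k$ say, and we write $q=q_0^k$. The set
$$A=\{\lambda\zeta^\phi+\mu-\zeta\mid\zeta\in\GF(q)\}$$
is either $\GF(q)$ or an affine $\GF(q_0)$-hyperplane. Let $\eta$ be the quadratic character of $\GF(q)$. The stabilizer in $S$ of $\infty$ has two orbits on ordered pairs of distinct elements of $\GF(q)$, distinguished by the value of $\eta$ on their difference. So, by Lemma~\ref{triples}, $\eta$ is constant on $A\setminus\{0\}$. Hence $A$ is a hyperplane. Expanding its indicator function in additive characters and using the absolute value of Gauss sums gives
$$|A\setminus\{0\}|=\Bigl|\sum_{a\in A}\eta(a)\Bigr|\le\frac{q_0-1}{q_0}\sqrt q.$$
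As $|A|=q_0^{k-1}$, either $k=1$, or $k=2$ and $0\in A$. In the latter case $x^2\in\PGL_2(q)$ fixes $q_0+1$ points and so is trivial, which is false. Thus $k=1$ and $\lambda=1$.

After conjugating in $\PGL_2(q)$, we may take $x=\mat1101$. Then $K$ contains $\mat10{-s^2}1$, and so $K^2$ contains an element of trace $2-s^2$, for every $s\ne0$. If $n=2$, then $q\equiv\pm1\pmod8$ because $x$ is not exceptional. So $2$ is a square and $K^2$ contains an involution, a contradiction.

Thus $n\ge3$. Choose $s$ with $\tau=2-s^2\notin\{0,\pm2\}$. All matrices of trace $\tau$ in $\SL_2(q)$ are conjugate; let $D\subseteq K^2$ be their image in $S$. If such a matrix $y$ has lower left entry $\nu$, then $\tr(xy)=\tau+\nu$, and every $\nu\ne0$ occurs. Taking $\nu=-2\tau$ gives $D\subseteq KD$, and so $D\subseteq K^{n-1}$. Taking $\nu=-\tau$ now gives an involution in $K^n$.
\end{proof}

\begin{Lem}\label{U3odd}
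We have $S\not\cong\PSU_3(q)$.
\end{Lem}

\begin{proof}
Choose a point $c$ with $d=cx\ne c$. Since $K^{n-1}\ne\{1\}$ and $S$ is $2$-transitive, there is $y\in K^{n-1}$ with $dy=c$. Take $B=S_c$ and $H=S_{c,d}$, so that $H$ is cyclic of order $(q^2-1)/(3,q+1)$. Write $x=u\nu$, where $u\in U$ and $\nu$ swaps $c$ and $d$. There is $i\ge0$ such that $\nu h\nu^{-1}=h^{-p^i}$ for all $h\in H$. Hence
$$x^hy\equiv h^{-1-p^i}xy\pmod U.$$
As $(1+p^i)_2<(q^2-1)_2$, we can choose $h$ so that $h^{-1-p^i}$ is the involution of $H$. This involution is central in $X_c/U$, and so one of $xy$ and $x^hy$ has even order.
\end{proof}

\begin{Lem}\label{ree}
We have $S\not\cong\Ree(q)$.
\end{Lem}

\begin{proof}
Suppose that $x$ fixes two points. Then $x$ normalizes $H$, centralizes the involution $j\in H$, and normalizes $L=C_S(j)'\cong\PSL_2(q)$. No element of order $3$ in $L$ normalizes $H\cap L$. So Lemma~\ref{induct} gives $x\in C_{\Aut(S)}(L)=\gen j$, which is false. Hence $x$ fixes exactly one point $c$, and $\St(x)=0$.

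The group $X_c$ has twice odd order. Let $\epsilon$ be its linear character of order $2$. By \cite{Ward}, $\epsilon^X=\xi+\xi'$, where $\xi$ and $\xi'$ extend the irreducible characters $\xi_2$ and $\xi_4$ of $S$. Their degrees are $\Phi=q^2-q+1$ and $q\Phi$. On elements of odd order, $\epsilon^X$ agrees with the permutation character $1+\St$. Averaging over all products of $n$ elements of $K$ yields
\begin{equation}\label{reeeq}
1=\frac{\xi(x)^n}{\Phi^{n-1}}+\frac{\xi'(x)^n}{(q\Phi)^{n-1}}.
\end{equation}

If $x\in S$, then Ward's table gives $(\xi(x),\xi'(x))=(1-q,q)$ when $x\in Z(U)$, and $(\pm1,0)$ otherwise. If $xS$ has order $k\ge3$ in $X/S$, write $q=q_0^k$. Counting fixed points on $B/U$ and on the three factors of order $q$ in $U$, we get $|C_S(x)|=|C_B(x)|<q_0^4<(q-1)^2$. So in all cases $|\xi(x)|\le q-1$ and $|\xi'(x)|\le q$, with strict inequalities unless $x\in Z(U)$. Since $(q-1)^2/\Phi+q^2/(q\Phi)=1$, equation~\eqref{reeeq} forces $n=2$ and $x\in Z(U)$. But then $x$ is exceptional.
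\end{proof}

\begin{Prop}\label{oddchar}
The group $S$ is not of Lie type in odd characteristic.
\end{Prop}

\begin{proof}
By the preceding lemmas, $S$ has rank at least $2$ and $x$ fixes a chamber $c$. Let $\sigma$ be the permutation of $I$ induced by $x$.

Suppose that $\sigma$ has order $2$, so that $n=2$. If $|I|\ge3$, then $\sigma$ swaps two non-adjacent nodes. For the residue $R$ of this type containing $c$, the element $x$ swaps the two factors of $L_R$, contrary to Lemma~\ref{wreath}. If $|I|=2$, then $S$ has type $\mathrm A_2$ or $\mathrm G_2$. Here $x$ swaps the two distinct involutions $h_{\alpha_1}(-1)$ and $h_{\alpha_2}(-1)$ of $B/U$, contrary to Lemma~\ref{twogroup}.

Suppose that $\sigma$ has order $3$, so that $S$ has type $\mathrm D_4$. Let $R$ be the residue containing $c$ whose type consists of the three end nodes, and let $P$ be its stabilizer. Lemma~\ref{induct} shows that $q=3$. The three factors $\SL_2(3)$ of $P/O_3(P)$ have a common centre, and their quaternion subgroups generate an extraspecial group on which $x$ acts non-trivially. This contradicts Lemma~\ref{twogroup}.

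Thus $\sigma=1$. Since the building is connected, we may choose $c$ so that $x$ acts non-trivially on a panel containing $c$. This panel lies in an irreducible residue of rank $2$, which is $x$-invariant. So $(*)$ gives $|I|=2$.

Let $P$ be the stabilizer of any $x$-invariant panel on which $x$ acts non-trivially, and set $M=O^{p'}(P/O_p(P))$. By $(*)$, $M$ is $\SL_2(q')$ or $\PSL_2(q')$ with $q'\equiv\pm3\pmod 8$. Moreover, in $M\gen x$ we have $x=uz$, where $u\in M$ has order $p$ and $z$ centralizes $M$. As $z^n$ has odd order, $u$ is $n$-odd on $M$. Lemma~\ref{twogroup} therefore excludes $M\cong\SL_2(3)$. If $M\cong\SL_2(q')$ with $q'>3$, then $n=2$, whereas $\mat1101\mat10{-4}1$ has trace $-2$ and so has even order. Hence $M\cong\PSL_2(q')$.

In rank $2$ this occurs only for the short simple root of $\PSp_4(q)$ or $\PSU_4(q)$, and in the latter group $q'=q^2\equiv1\pmod8$. So $S\cong\PSp_4(q)$. As $x$ acts on both panels containing $c$ as an element of $U$, we have $x\in U$. We regard $x$ as a unipotent element of $\Sp_4(q)$. By the previous paragraph, $x$ acts trivially on $v^\perp/\gen v$ for every non-zero fixed vector $v$. Take $\gen v$ in the flag $c$. Then $x$ has the form
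$$w\mapsto w+(w,v')v+(w,v)v'$$
with $v'\in v^\perp$. Also $v'\notin\gen v$, since $x$ acts non-trivially on the $2$-space in $c$. Now $x$ fixes $v+v'$, and $wx-w=(w,v)(v'-v)$ for $w\in(v+v')^\perp$. So $x$ acts non-trivially on $(v+v')^\perp/\gen{v+v'}$, a contradiction.
\end{proof}

\section{Small Lie-type groups in characteristic 2}\label{sec:small}

In this section $S$ is one of $\SL_2(q)$, $\Sz(q)$, $\PSU_3(q)$ and $\PSL_3(q)$, with $q\ge4$ even. We write $\tilde S$ for its group of inner-diagonal automorphisms, and note that $|\tilde S:S|$ is odd.

\begin{Lem}\label{tinner}
We have $t\in S$, and so $|X:S|$ is odd.
\end{Lem}

\begin{proof}
Suppose not, and set $L=O^{2'}(C_S(t))$. By \cite[Propositions 4.9.1 and 4.9.2]{GLS3}, $L\cong\SL_2(\sqrt q)$ if $S\cong\SL_2(q)$, and otherwise $L$ is $\SL_2(q)$, $\PSL_3(\sqrt q)$ or $\PSU_3(\sqrt q)$. Furthermore, $C_{\Aut(S)}(t)/\gen t$ acts faithfully on $L$.

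If $L$ is simple, then Lemma~\ref{induct} shows that $m$ is an element of $L$ of type (E1). Otherwise $q=4$ and $L$ is $\Sym(3)$ or $3^2{:}\mathrm Q_8$. Then $m\in O_3(L)$, where in the second case we apply Lemma~\ref{twogroup} to $L/O_3(L)$. In all cases an element of $L$ inverts $m$, and hence inverts $x$. However, $|C_S(x)|\le\sqrt q+1$ if $S\cong\SL_2(q)$, and $|C_S(x)|\le\max\{q+1,27\}$ otherwise. This contradicts Lemma~\ref{real}.
\end{proof}

\begin{Lem}\label{smallell}
Either $x$ is elliptic, or $S\cong\PSL_3(q)$ and $x\in\tilde S$.
\end{Lem}

\begin{proof}
Suppose that $x$ is not elliptic. If $S\cong\PSL_3(q)$, then $x$ preserves types by Lemma~\ref{tinner}, and so stabilizes a panel $R$. It acts as an inner automorphism on $L_R\cong\SL_2(q)$ by Lemma~\ref{induct}, and hence $x\in\tilde S$.

In the other cases $x$ fixes a point. As $\SL_2(q)$ is $3$-transitive, Lemma~\ref{triples} shows that $S$ is $\Sz(q)$ or $\PSU_3(q)$. Set $Z=Z(U)$. Since $x\notin U$, it induces a non-trivial automorphism of odd order on $U/Z$. So $|[U/Z,x]|\ge4$. Let $u\in U\setminus Z$. In the unitary case $[u,U]=Z$. In the Suzuki case $[u,U]$ has index $2$ in $Z$, and distinct cosets $uZ$ give distinct subgroups. So $Z\le[U,x]$ in both cases, and $C_Z(x)=1$ by Lemma~\ref{twogroup}. All involutions of $U$ lie in $Z$. Hence $C_U(x)=1$ and $xU=x^U\subseteq K$. Now Lemma~\ref{triples} gives a contradiction.
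\end{proof}

\begin{Lem}\label{smallfield}
We have $x\in\tilde S$.
\end{Lem}

\begin{proof}
Otherwise $x$ is elliptic, $x\tilde S$ has odd order $k\ge3$, and $q=q_0^k$. By Lemma~\ref{gow}, $|C_{\tilde S}(x)|$ is odd. Let $S_0$ be the group corresponding to $\tilde S$ over $\GF(q_0)$. We use Shintani descent \cite[Section 2]{Ha}: if $g\tilde S$ generates $\gen{x\tilde S}$, then $C_{\tilde S}(g)$ is conjugate in the ambient algebraic group to $C_{S_0}(g_0)$, for some $g_0\in S_0$ of the same order as $g^k$.

By Lemma~\ref{coset}, there is $z\in x^nS$ of even order. Define $b,e,f$ as in Lemma~\ref{bound}. Then $b+1$ is at most the order of the centralizer of a regular semisimple element of $S_0$. When $n=2$, the number $e$ is at most the order of an involution centralizer in $S_0$. Taking the degrees from \cite{Su,SF}, we obtain the following bounds, where $e\le e_0$ is asserted only for $n=2$.
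$$\begin{array}{l|ccc}
S&b\le b_0&e\le e_0&f\ge f_0\\\hline
\SL_2(q)&q_0&q_0&q-1\\
\Sz(q)&2q_0&q_0^2&2(q-1)\\
\PSL_3(q),\ \PSU_3(q),\ q_0\ge4&3(q_0+1)^2&q_0^3(q_0+1)&q^2-q\\
\PSL_3(q),\ \PSU_3(q),\ q_0=2&8&24&56
\end{array}$$
For the last row we must exclude the possibility that $C_S(x)$ is conjugate to a Sylow $3$-subgroup of $\PGU_3(2)$, of order $27$. In that case $x$ centralizes the image $r$ of a pseudoreflection. It then induces an outer automorphism on $O^{2'}(C_S(r))\cong\SL_2(q)$, contrary to Lemma~\ref{induct}.

As $q\ge q_0^3$, each row satisfies $b_0^3\le b_0^2e_0<f_0^2$. So $z\in K^n$ by Lemma~\ref{bound}, a contradiction.
\end{proof}

\begin{Prop}\label{small}
We have $S\cong\PSL_3(q)$, and $K$ is a conjugacy class of $\PGL_3(q)$.
\end{Prop}

\begin{proof}
As $x\in\tilde S$ is not a unipotent element of order $4$, its centralizer covers $\tilde S/S$. So $K=x^{\tilde S}$. Suppose that $S$ has rank one. Then $x$ is elliptic, and is regular semisimple by Lemma~\ref{gow}.

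If $S\cong\SL_2(q)$, then $x$ is exceptional, and so $n\ge3$. By Lemma~\ref{gow}, $K^{n-1}$ contains some $y\ne1$ with two fixed points. The class $y^S$ satisfies the hypothesis of Lemma~\ref{triples}, and so $xy^S\subseteq K^n$ is not odd. If $S\cong\Sz(q)$, then $K\subseteq K^{n-1}$ by Lemma~\ref{gow}, and so $x$ is $2$-odd. But $x$ is real and $|C_S(x)|<q^2$, contrary to Lemma~\ref{real}.

So $S\cong\PSU_3(q)$. There is a regular semisimple element $y\in K^{n-1}$. For $n=2$ take $y=x$. For $n\ge3$ apply Lemma~\ref{gow} to an element of $x^{n-1}S$ which fixes two points and whose order does not divide $q+1$.

Lift $x$ and $y$ to $\mathrm{GU}_3(q)$, and take a basis $e_1,e_2,e_3$ whose Gram matrix is antidiagonal with entries $1$. The vectors which are not cyclic for $x$ lie in at most three proper subspaces. These contain at most $3(q+1)<q^3+1$ isotropic points. So $x$ has an isotropic cyclic vector, and the same holds for $y^{-1}$. After conjugating each of them, we have
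$$x=\begin{pmatrix}0&0&a\\0&b&r\\a^{-q}&s&u\end{pmatrix},\qquad
y^{-1}=\begin{pmatrix}0&0&a'\\0&b'&r'\\(a')^{-q}&s'&u'\end{pmatrix}.$$
Here $rsr's'\ne0$, because neither matrix stabilizes $\gen{e_1,e_3}=e_2^\perp$. Conjugating $x$ by a diagonal matrix and multiplying it by a scalar, we may assume that $a=a'$.

Let $h=\operatorname{diag}(1,\mu,1)$ with $\mu^{q+1}=1$. Then $x^hy$ is semisimple, since $K^n$ is odd. It fixes $e_1$, and so has $1$ as a repeated eigenvalue. Therefore $x^h-y^{-1}$ has rank at most $1$, which gives
$$(b-b')(u-u')=(r\mu^{-1}-r')(s\mu-s').$$
This equation has at most two solutions $\mu$, whereas $q+1\ge5$, a contradiction.
\end{proof}

\section{Lie-type groups of rank at least 2 in characteristic 2}\label{sec:even}

Now let $S$ have rank at least $2$ and characteristic $2$. Let $\sigma$ be the permutation of $I$ induced by $x$. We write $\alpha_i$ for the simple roots of the building and $U_\alpha$ for its root groups.

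We shall use the transitivity of $S$ on ordered pairs of chambers at a given distance $w$. The Tits group ${}^2\mathrm F_4(2)'$ needs a comment. Its classes of odd-order elements have field $\mathbb Q$ or $\mathbb Q(\sqrt{13})$, so $n=2$ by Lemma~\ref{rational} and the choice of $n$. The arguments below then only involve $w$ with $\ell(w)\le3$. The Tits group contains the root groups of order $2$ but not those of order $4$, and one of the latter fixes any given pair of chambers at such a distance. So the required transitivity holds. For this group, Lemma~\ref{Wset}(ii) is to be read with the restriction $\ell(u^{-1}wu)\le3$.

Define
$$\mathcal W=\{\delta(cx,c)\mid c\text{ is a chamber and }cxy=c\text{ for some }y\in K^{n-1}\}.$$

\begin{Lem}\label{Wset}
The following hold.
\begin{enumerate}[(i)]
\item There is an $x$-invariant residue $R$, of type $J$ say, such that $\mathcal W$ contains every Coxeter element of $W_J$. Either $x$ acts non-trivially on $R$, or $J=\emptyset$ and $\sigma$ has order $2$.
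\item If $w\in\mathcal W$, $u\in W$ is fixed by $\sigma$, and $\ell(u^{-1}wu)=\ell(w)+2\ell(u)$, then $u^{-1}wu\in\mathcal W$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We first choose $R$ so that every element with support $J$ equals $\delta(cx,c)$ for some $c\in R$. If $x$ fixes no chamber, take a minimal invariant residue and apply Lemma~\ref{displace}. Suppose that $x$ fixes a chamber. If $\sigma$ has order $2$, let $R$ be this chamber. If $\sigma=1$, connectedness provides an invariant panel $R$ on which $x$ acts non-trivially. If $\sigma$ has order $3$, let $R$ be the residue containing the fixed chamber whose type consists of the end nodes of $\mathrm D_4$. It is a product of three panels which $x$ permutes cyclically. Each panel has at least three chambers, so some $c\in R$ differs from $cx$ in all three coordinates, as required.

Now let $w=\delta(cx,c)$ be a Coxeter element of $W_J$, with $c\in R$. Suppose that $n=2$. There is a chamber $c'$ with $\delta(c'x,c')=w^{-1}$. The pairs $(c',c'x)$ and $(cx,c)$ are $S$-conjugate, so some element of $K$ maps $cx$ to $c$.

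Suppose that $n\ge3$. As $x$ maps some chamber of $R$ to an opposite chamber of $R$, any chamber of $R$ can be mapped to any opposite one by an element of $K$. Any two chambers of a thick spherical building have a common opposite. So we can pass from $cx$ to $c$ in exactly $n-1$ such steps.

(ii) Let $c$ and $y$ witness that $w\in\mathcal W$, and choose $c'$ with $\delta(c,c')=u$. The length condition gives $\delta(c'x,c')=u^{-1}wu=\delta(c'y^{-1},c')$. Hence some $S$-conjugate of $y$ maps $c'x$ to $c'$.
\end{proof}

We single out a $W$-invariant set $\Lambda$ of roots:
\begin{itemize}
\item all roots, if $S$ is untwisted and not of type $\mathrm G_2$;
\item the short roots, in type $\mathrm G_2$;
\item the long roots, in types ${}^2\mathrm D_k$ ($k\ge4$), ${}^3\mathrm D_4$ and ${}^2\mathrm E_6$;
\item the roots with abelian root groups, in type ${}^2\mathrm F_4$;
\item the roots whose root groups contain transvections, if $S$ is unitary.
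\end{itemize}
If $S\cong\PSL_3(q)$, we now let $H$ be the diagonal subgroup of $\PGL_3(q)$. By Proposition~\ref{small}, $H$ still normalizes $K$, and $\sigma=1$.

\begin{Lem}\label{torus}
If $\beta,\gamma\in\Lambda$ and $\beta\ne\pm\gamma$, then $C_H(U_\gamma)$ is transitive on the non-trivial elements of $Z(U_\beta)$.
\end{Lem}

\begin{proof}
This is clear for $\PGL_3(q)$. In the other untwisted groups, there is a root $\rho$ orthogonal to $\gamma$ with $\gen{\beta,\rho^\vee}\in\{\pm1,\pm2\}$. We find $\rho$ in the plane spanned by $\beta$ and $\gamma$, unless the roots in this plane form a system of type $\mathrm A_2$. In that case we find it in a parabolic subsystem of type $\mathrm A_3$, $\mathrm B_3$ or $\mathrm C_3$ containing them. Since squaring is bijective on $\GF(q)$, the elements $h_\rho(\lambda)$ suffice.

In types ${}^2\mathrm D_k$, ${}^2\mathrm E_6$ and ${}^2\mathrm F_4$, the groups $U_\alpha$ with $\alpha\in\Lambda$ are the root groups of an untwisted subgroup of type $\mathrm D_{k-1}$, $\mathrm D_4$ and $\mathrm B_2$ respectively (for the last, see \cite[(16.9)]{TW}). So the same argument applies. In ${}^3\mathrm D_4(q)$, take a short root $\rho$ orthogonal to $\gamma$. For $\lambda\in\GF(q^3)^\times$, the element $h_\rho(\lambda)$ centralizes $U_\gamma$ and acts on $U_\beta$ by the norm of $\lambda^{\pm1}$. Finally, in a unitary group, $\gen{Z(U_\beta),Z(U_{-\beta})}\cong\SL_2(q)$ centralizes $U_\gamma$, and we use its diagonal subgroup.
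\end{proof}

\begin{Lem}\label{panel}
Suppose that $w\in\mathcal W$, $\alpha_i\in\Lambda$ and $\sigma^n(i)=i$. Then $w(\alpha_i)$ is negative or equal to $\alpha_{\sigma(i)}$.
\end{Lem}

\begin{proof}
Let $c$ and $y$ witness that $w\in\mathcal W$. Work in an apartment containing $c$ and $cx$, with $cx$ as the fundamental chamber. Set $\beta=w(\alpha_i)$ and $\gamma=\alpha_{\sigma(i)}$, and suppose that $\beta$ is positive and different from $\gamma$. Let $T$ be the $i$-panel of $c$. Then $Tx$ is the $\sigma(i)$-panel of the fundamental chamber.

The group $A=U_\beta C_H(U_\gamma)$ fixes $c$ and every chamber of $Tx$, and $U_\beta$ acts regularly on $T\setminus\{c\}$. The element $g=xy$ fixes $c$ and stabilizes $T$. For $a\in A$, the element $(axa^{-1})y$ of $K^n$ acts on $T$ as $ag$ does. So every element of $Ag$ acts on $T$ with odd order.

From now on we regard these elements as permutations of $T$. The group $U_\beta$ is the image of $O_2(S_c)$, and so $g$ normalizes $Z(U_\beta)$. Let $z\in Z(U_\beta)$ be an involution. By Lemma~\ref{torus}, there is $h\in C_H(U_\gamma)$ such that $hg$ centralizes $z$. But then one of $hg$ and $zhg$ has even order, a contradiction.
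\end{proof}

\begin{Prop}\label{evenchar}
The group $S$ is not of Lie type in characteristic $2$.
\end{Prop}

\begin{proof}
By Proposition~\ref{small}, $S$ has rank at least $2$. Let $R$ and $J$ be as in Lemma~\ref{Wset}. If $i\in I$ has a neighbour in $J$, let $w_i\in\mathcal W$ be a Coxeter element of $W_J$, chosen to have leftmost factor $s_i$ if $i\in J$. The root $w_i(\alpha_i)$ is positive and involves $\alpha_j$ for every neighbour $j\in J$ of $i$. If $i\notin J$, it also involves $\alpha_i$.

Suppose that $\sigma$ has order $2$. Then $n=2$ and $\Lambda$ contains every root. If $J=\emptyset$, then $w=1$ and a node moved by $\sigma$ contradict Lemma~\ref{panel}. If $\emptyset\ne J\ne I$, choose $i\notin J$ with a neighbour in $J$. If $J=I$, choose $i$ with at least two neighbours, or either node in type $\mathrm B_2$. In both cases $w_i(\alpha_i)$ is positive and not simple, contrary to Lemma~\ref{panel}.

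Suppose that $\sigma$ has order $3$, and let $2$ be the central node of $\mathrm D_4$. By Lemma~\ref{panel}, it has no neighbour in $J$, and so $J=\{2\}$. Set $u=s_1s_3s_4$. Then $us_2u\in\mathcal W$ by Lemma~\ref{Wset}(ii). This element maps $\alpha_2$ to the highest root, again a contradiction.

So $\sigma=1$ and $J\ne\emptyset$. By Lemma~\ref{panel}, no node $i$ with $\alpha_i\in\Lambda$ has a neighbour in $J$. This excludes type ${}^2\mathrm D_k$ and all untwisted types except $\mathrm G_2$. In type ${}^2\mathrm E_6$, with $\alpha_1$ and $\alpha_2$ long, it gives $J=\{4\}$. Then $s_3s_4s_3\in\mathcal W$ contradicts Lemma~\ref{panel} for $i=2$. In types $\mathrm G_2$, ${}^3\mathrm D_4$ and ${}^2\mathrm F_4$, we have $I=\{i,j\}$ and $J=\{i\}$ with $\alpha_i\in\Lambda$. Then $w=s_js_is_j\in\mathcal W$. As $s_is_j$ has order $6$ or $8$, we have $\ell(ws_i)=4$ and $ws_i\ne s_iw$. So $w(\alpha_i)$ is positive and different from $\alpha_i$, a contradiction.

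Hence $S$ is unitary, of rank $r$ say. Write $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$ and $\alpha_r=\epsilon_r$, so that $\Lambda=\{\pm\epsilon_i\}$ and $r-1\notin J$. Suppose that $J\ne\{r\}$, and let $j$ be the largest element of $J\setminus\{r\}$. Let $v$ be a Coxeter element of $W_J$ and $u=s_{j+1}\cdots s_{r-1}$. Applying Lemma~\ref{Wset}(ii) one reflection at a time gives $u^{-1}vu\in\mathcal W$. This element maps $\epsilon_r$ to some $\epsilon_l$ with $l\le j$, contrary to Lemma~\ref{panel}. So $J=\{r\}$. As $x$ acts non-trivially on the residue of type $\{r-1,r\}$ containing $R$, Lemma~\ref{induct} yields $r=2$.

Thus $S$ is $\PSU_4(q)$ or $\PSU_5(q)$, and the stabilizer $P$ of $R$ is the stabilizer of an isotropic point $\gen e$. Let $Q=O_2(P)$ and $Z=Z(Q)$. Then $|Z|=q$, and $[g,Q]=Z$ for all $g\in Q\setminus Z$. The group $O^{2'}(P/Q)$ is faithful on $Q/Z$ and is not centralized by $x$, so $x$ acts non-trivially on $Q/Z$. Therefore $Z\le[Q,x]$, and $C_Z(x^n)=1$ by Lemma~\ref{twogroup}. In particular, $q>2$ and $L_R$ is simple.

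By Lemma~\ref{induct}, $S\cong\SU_4(q)$, $n=2$, and $x$ acts on $L_R\cong\SL_2(q)$ as an exceptional element. It follows that $x^2\in S$, and that $x^2$ has two distinct eigenvalues of norm $1$ on $e^\perp/\gen e$. Its other eigenvalues are $\lambda$ and $\lambda^{-q}$, where $\lambda^{q+1}\ne1$ because $C_Z(x^2)=1$. So $x^2$ fixes exactly two isotropic points, and these span a hyperbolic plane. As $x$ fixes $\gen e$, it fixes both points. Hence $x$ normalizes the subgroup $\SU_2(q)\cong\SL_2(q)$ of this plane. It also normalizes the Sylow $2$-subgroup $Z$ of this subgroup, without centralizing it. This contradicts Lemma~\ref{induct}.
\end{proof}

\section{The proofs of Theorems~\ref{A} and~\ref{B} and their corollaries}\label{sec:proof}

Lemmas~\ref{alt} and~\ref{spor} and Propositions~\ref{oddchar} and~\ref{evenchar} leave no possibility for $S$. So Proposition~\ref{main} holds.

\begin{proof}[Proof of Theorem~\ref{A}]
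The converse statement follows from Lemma~\ref{exceptional}(i). For (i) and (ii) we may assume that $\Rad(G)=1\ne G$. Then the socle $N=S_1\times\dots\times S_k$ of $G$ is a direct product of non-abelian simple groups, and $C_G(N)=1$.

Suppose that $n=2$ or $n$ is odd. Each $x\in K$ is $n$-odd on $N$. By Lemma~\ref{wreath} and Proposition~\ref{main}, $x$ normalizes every $S_i$, and acts on it either trivially or, when $n=2$, as an exceptional element. So $K\subseteq N$, $G=N$ and $n=2$. By Lemma~\ref{exceptional}(iii), the projection of $K$ to $S_i$ meets just one exceptional class. This proves (ii), and (i) for odd $n$.

Now let $n\ge4$ be even. The normal subset $K^{n/2}$ has odd square. So, by the argument just given, its elements lie in $N$ and have trivial or exceptional coordinates. In particular, $K^{n/2}$ is odd. By induction on $n$, we must have $n=4$. But then the projection of $K$ to $S_1$ contains an exceptional class $C_1$, and every non-trivial element of $C_1^2$ is exceptional. This contradicts Lemma~\ref{exceptional}(ii).
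\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $n=2$, combine Proposition~\ref{main} and Lemma~\ref{exceptional}(i). For $n\ge3$, apply Theorem~\ref{A}(i) to the normal subset $x^S$ of $S\gen x$, which generates a group containing $S$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1}, \ref{cor2} and~\ref{cor3}]
The hypotheses of the first two corollaries imply that $K^n$ is odd, and they pass to quotients of $\gen K$. If $\gen K$ is not soluble, then Theorem~\ref{A} allows us to assume that $n=2$, $\gen K$ is simple, and $C\subseteq K\subseteq C\cup\{1\}$ for an exceptional class $C$. Let $x\in C$. Then $K^2$ contains $x^2$ and, by Lemma~\ref{exceptional}(ii), an element whose order has a prime divisor not dividing the order of $x$. This violates both hypotheses.

By Walter's Theorem \cite{Wal} and the identification of the groups of Ree type, the non-abelian simple groups with abelian Sylow $2$-subgroups are $\mathrm J_1$ and the groups in (E1)--(E3). So Corollary~\ref{cor3} follows from Theorem~\ref{B}.
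\end{proof}

\end{document}
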